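# Bending and scaling the helicoid, and the blow-up sets of embedded minimal disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breiner and Kleene constructed self-similar helicoid-like minimal disks along logarithmic spirals. They asked for which curves and scale functions $\lambda$ such a construction is possible. We carry it out along every $C^{1,1}$ arc, in any fixed fraction of an embedded tube of variable radius $R$, provided $\lambda/R$ and $|\dot\lambda|\log(R/\lambda)$ are small. The construction respects self-similarity, and the logarithm is sharp. It follows that every closed subset of a $C^{1,1}$ arc is the curvature blow-up set of a sequence of properly embedded minimal disks. We also construct a blow-up set that lies in no $C^{1,1}$ curve, which answers a question of White.

## 1. Introduction

### 1.1 Known results

Breiner and Kleene [1] bend a helicoid along a logarithmic spiral, scale it self-similarly, and perturb it to a minimal disk. Their disks have a discrete dilation invariance. They are embedded in a tube whose radius is a small multiple of the radius of curvature, and they converge to the foliation by normal disks as the pitch tends to zero. The same paper asks whether one can bend along a general curve with a general scale function $\lambda$, and what the restrictions on $\lambda$ are.

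The best other results that I know of treat bending and scaling separately.

* Meeks and Weber [9] construct embedded bent helicoids of constant scale along $C^{1,1}$ curves.
* Kleene [6] treats a straight axis with small variable scale, assuming $|\dot\lambda|,\ |\lambda\ddot\lambda|,\ |\lambda^2\dddot\lambda|\le C\lambda^\epsilon$.
* López and Weber [7] give many explicit immersed surfaces whose normal spins about a curve.

Let $D_n$ be minimal disks properly embedded in an open set $U\subset\mathbb R^3$, with second fundamental forms $A$. A relatively closed set $K\subset U$ is their *blow-up set* if each point of $K$ is a limit of points $x_n\in D_n$ with $|A|(x_n)\to\infty$, while $|A|$ is uniformly bounded on compact subsets of $U\setminus K$. Every sequence has a subsequence with a blow-up set.

Every $C^{1,1}$ curve is a blow-up set [9], and so is every closed subset of a line (Hoffman–White [3]; see also Kleene [5]). Conversely, a blow-up set that is a curve is $C^{1,1}$ (Meeks [8]). Building on Colding–Minicozzi theory, White [11] proved that every blow-up set lies locally in a $C^1$ curve. He asked whether $C^1$ can be replaced by $C^{1,1}$, and whether all closed subsets of curves in the appropriate class occur.

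### 1.2 New results

Let $\gamma:I\to\mathbb R^3$ be a unit speed, locally $C^{1,1}$ curve on an open interval. Dots denote derivatives in the arclength $s$. Take a positive orthonormal frame $(e_1,e_2,\dot\gamma)$ with $\dot e_i=-(\ddot\gamma\cdot e_i)\dot\gamma$, and put
$$\mathbf e=e_1-ie_2,\qquad M(s,\zeta)=\gamma(s)+\operatorname{Re}(\zeta\,\mathbf e(s)),\quad \zeta\in\mathbb C .$$
For $R:I\to(0,\infty)$ let $\mathcal T_\beta=\{(s,\zeta):|\zeta|<\beta R(s)\}$ and $U_\beta=M(\mathcal T_\beta)$. Call $(\gamma,R)$ a *$\Lambda$-tube* if:

* $R$ is $\Lambda$-Lipschitz and tends to $0$ at finite endpoints of $I$;
* $R|\ddot\gamma|\le1$ almost everywhere;
* $M$ is injective on $\mathcal T_1$.

By the tubular neighborhood theorem, every embedded open $C^{1,1}$ arc is the core of a tube.

Given $\lambda:I\to(0,\infty)$, let $\theta=\int ds/\lambda$ and
$$\mathcal H_\phi=\{(s,re^{i(\phi-\theta(s))}):s\in I,\ r\in\mathbb R\}.$$
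Then $M(\mathcal H_\phi)$ is the helicoid bent along $\gamma$ and scaled by $\lambda$, with phase $\phi$.

**Theorem 1.** *Let $\Lambda\ge1$ and $0<\beta<\beta'<1$. There is a constant $C$, and for each $\varepsilon>0$ there is $\eta>0$, with the following property. Let $(\gamma,R)$ be a $\Lambda$-tube and let $\lambda>0$ be locally Lipschitz with*
$$\lambda\le\eta R,\qquad |\dot\lambda|\log(R/\lambda)\le\eta\quad\text{a.e.}\tag{1.1}$$
*Then there is an injective map $\Psi:\mathcal T_{\beta'}\to\mathbb R^3$, of class $C^1$ where $\zeta\ne0$, such that:*

**(a)** *$|\Psi-M|\le C\lambda\log(R/\lambda)$ and $\|D_\zeta\Psi-D_\zeta M\|\le\varepsilon$. Moreover $C^{-1}|p-p'|\le|\Psi(p)-\Psi(p')|\le C|p-p'|$ whenever $p=(s,\zeta)$ and $|p-p'|\le R(s)/C$.*

**(b)** *For every $\phi$, the set $D_\phi=\Psi(\mathcal H_\phi\cap\mathcal T_{\beta'})\cap U_\beta$ is a smooth minimal disk, properly embedded in $U_\beta$.*

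**(c)** *At $\Psi(s,\zeta)\in D_\phi$ we have $|A|\le C/(\lambda(s)+|\zeta|)$. If $\zeta=0$, then $\big|\lambda(s)|A|-\sqrt2\big|\le\varepsilon$.*

**(d)** *Let $\mathsf S$ be an orientation-preserving similarity of ratio $a$. Suppose that $\mathsf S\gamma(s)=\gamma(\hat s)$, $R(\hat s)=aR(s)$ and $\lambda(\hat s)=a\lambda(s)$ for a bijection $\hat s=as+b$ of $I$. Then $\Psi\circ M^{-1}$ commutes with $\mathsf S$.*

Even for a straight axis, (1.1) is weaker than the hypothesis of [6].

**Corollary 2.** *Fix a tube and $\beta<1$, and take $\lambda=\delta R$. For small $\delta$ this gives minimal disks $S_\delta$ properly embedded in $U_\beta$. As $\delta\to0$ they converge smoothly away from $\gamma$ to the foliation by normal disks. If $\gamma$ is a logarithmic spiral (curvature $\kappa_0/s$ and torsion $\tau_0/s$ for $s>0$) and $R$ is proportional to $s$, then $S_\delta$ is invariant under a similarity of ratio different from $1$.*

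This contains [1, Theorem 1.1], and it removes the small-radius hypothesis of [1, Theorem 1.2]. Our disks are described as deformations of the bent helicoid rather than as normal graphs over it.

Condition (1.1) is sharp up to the constant.

**Proposition 3.** *Let $\gamma$ be a line and $R\equiv1$. There is an absolute $\varepsilon_*>0$ such that for every $C$ there is $C'$ with the following property. There are smooth $\lambda$ with $|\dot\lambda|\log(1/\lambda)\le C'$ and $\sup(\lambda+|\dot\lambda|)$ arbitrarily small, for which no injective $\Psi$ satisfies* (a) *and* (b) *with the constants $C,\varepsilon_*$.*

The next two theorems concern White's questions.

**Theorem 4.** *Let $(\gamma,R)$ be a tube, let $\beta<1$, and let $K\subset I$ be relatively closed. Then $\gamma(K)$ is the blow-up set of a sequence of minimal disks properly embedded in $U_\beta$.*

**Theorem 5.** *There is a sequence of minimal disks, properly embedded in a ball centered at $0$, whose blow-up set $K$ contains $0$ and has the following property. For no neighborhood $W$ of $0$ is $K\cap W$ contained, after a rotation, in the graph of a $C^{1,1}$ map $\mathbb R\to\mathbb R^2$.*

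Thus $C^1$ cannot be replaced by $C^{1,1}$ in White's theorem. Together with [8], these theorems place blow-up sets, locally, strictly between the closed subsets of $C^{1,1}$ curves and the closed subsets of $C^1$ curves.

As in [9], we use Björling's formula with a rapidly spinning normal. The difficulty is embeddedness, because adjacent sheets are only about $\lambda$ apart. We treat the phase $\phi$ as a third coordinate and estimate the differential of the resulting map of three variables. This replaces the foliation by rotated copies that Hoffman and White [4] use for a straight axis.

## 2. A circle of Björling surfaces

Let $S=\{w=t+iy:|y|\le1\}$. For $f$ holomorphic near $S$, put $f^*(w)=\overline{f(\bar w)}$, and call $f$ *real* if $f=f^*$. Dot and cross products are complex bilinear.

Our data are holomorphic maps $c,T,m:S\to\mathbb C^3$ and $\ell,\Theta:S\to\mathbb C$, all real except $m$, such that
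$$c'=\ell T,\quad \operatorname{Re}\ell>0,\quad T\cdot T=1,\quad T\cdot m=m\cdot m=0,\quad m\cdot m^*=2 .\tag{2.1}$$
The field $n=\frac12\big(e^{i(\phi-\Theta)}m+e^{-i(\phi-\Theta)}m^*\big)$ is real, with $n\cdot n=1$ and $n\cdot T=0$. So $\Phi=\ell(T-in)$ is null and nowhere zero, and
$$X_\phi(w)=c(0)+\operatorname{Re}\int_0^w\Phi$$
is a conformal minimal immersion. Put
$$g=\ell e^{-i\Theta},\qquad \rho(w)=\frac12\int_{-y}^y g(t+iv)\,dv,\qquad V(w)=\frac12\int_{-y}^y (gm)(t+iv)\,dv .$$
Integrating first along the real axis and then vertically gives
$$X_\phi(w)=\operatorname{Re}c(w)+\operatorname{Re}\big(e^{i\phi}V(w)\big),\qquad X_\phi(\bar w)=X_{\phi+\pi}(w).\tag{2.2}$$
For $y>0$ write $\rho=re^{-i\vartheta}$ and $\zeta=e^{i\phi}\rho$.

**Lemma 6.** *Fix $t$, and let $\ell_0,T_0,m_0,L$ be the values of $\ell,T,m,\Theta'$ at $t$. Suppose that for some $B\ge1$ and $R,\delta>0$, on the segment $t+i[-1,1]$,*
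$$\operatorname{Re}\ell\ge\ell_0/B,\qquad |\ell|,\ |\ell'|,\ R|T'|,\ R|m'|,\ R|m''|\le B\ell_0,\tag{2.3}$$
$$\ell_0\le\delta R,\qquad L\ge1/\delta,\qquad|\Theta'-L|\le\delta L.\tag{2.4}$$
*If $\delta$ is small in terms of $B$, the following hold at $w=t+iy$, $0<y\le1$, with implied constants depending only on $B$.*

**(i)** *With $h=\min(y,1/L)$, we have $r\asymp h|g(w)|$, $|g(w)|\ge\ell_0e^{Ly/2}$ and $r_y\asymp\ell_0+Lr$. Moreover*
$$|dy|\le O(\delta)|dt|+\frac{O(1)|dr|}{\ell_0+Lr},\qquad d\vartheta=L\,dt+O(\delta L)|dw| .$$

**(ii)** *If $r\le R$, then $X=X_\phi(w)$, as a function of $(w,\phi)$, satisfies $X=c(t)+\operatorname{Re}(\zeta m_0)+O(\ell_0)$ and*
$$dX=T_0\operatorname{Re}(\ell\,dw)+\operatorname{Re}\big(\zeta m'(w)\big)dt+\operatorname{Re}(m_0\,d\zeta)+O(\delta)\big(\ell_0|dt|+|d\zeta|\big).\tag{2.5}$$

**(iii)** *The immersion $X_\phi$ has $|A|=O\big(1/(\ell_0/L+r)\big)$. At $w=t$ it has $|A|=(\sqrt2+O(\delta))L/\ell_0$.*

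*Proof.* (i) On the segment, $g'/g=-iL(1+O(\delta))$. Hence $|g(\bar w)|\le\ell_0\le e^{-Ly/2}|g(w)|$, and for $0\le v\le2y$,
$$g(w-iv)=g(w)e^{-Lv(1+O(\delta))}=g(w)\big(e^{-Lv}+O(\delta Lve^{-Lv/2})\big).$$
Since $\rho=\frac12\int_0^{2y}g(w-iv)\,dv$ and $\rho_y=\frac12(g(w)+g(\bar w))$, we get
$$\rho=g(w)\frac{1-e^{-2Ly}}{2L}\big(1+O(\delta Lh)\big),\qquad \rho_y=g(w)\frac{1+e^{-2Ly}}2\big(1+O(\delta Lh)\big).$$
Thus $r\asymp h|g(w)|$, and
$$\int_0^{2y}v^j|g(w-iv)|\,dv=O(r/L^j),\qquad j=0,1,2.\tag{2.6}$$
In particular $\rho_t=\frac12\int_0^{2y} g'(w-iv)\,dv=-iL\rho+O(\delta Lr)$. As $L\coth(Ly)\asymp1/h$, it follows that
$$d\log\rho=L\coth(Ly)\,dy-iL\,dt+O(\delta L)|dw| .$$
The imaginary part is the formula for $d\vartheta$. The real part gives $r_y\asymp|g(w)|$ and $r_t=O(\delta Lr)$. Treating $Ly\le1$ and $Ly\ge1$ separately shows that $|g(w)|\asymp\ell_0+Lr$. The bound for $dy=(dr-r_t\,dt)/r_y$ follows.

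(ii) Write $\mathcal E$ for any error of the size allowed in (2.5). By (i), $O(\delta)\ell_0|dw|$ is such an error. On the segment, $T-T_0$ and $m-m_0$ are $O(\ell_0/R)=O(\delta)$. Hence
$$d\operatorname{Re}c=T_0\operatorname{Re}(\ell\,dw)+\mathcal E .$$
We have the exact formulas
$$2i\,d\rho=g(w)\,dw-g(\bar w)\,d\bar w,\qquad 2i\,dV=(gm)(w)\,dw-(gm)(\bar w)\,d\bar w .$$
Since $|g(\bar w)|\le\ell_0$, they give $dV=m(w)\,d\rho+\mathcal E$. With $W=V-\rho\,m(w)$, this becomes
$$d(e^{i\phi}V)=m_0\,d\zeta+ie^{i\phi}W\,d\phi+\mathcal E.\tag{2.7}$$

By Taylor's formula,
$$W=\frac12\int_0^{2y}g(w-iv)\big(-iv\,m'(w)+O(v^2\ell_0/R)\big)dv .$$
So $W=O(r\ell_0/(RL))$ by (2.6). With (2.2), this gives the estimate for $X$ itself.

Integrating by parts, using $\partial_v\, g(w-iv)=-L(1+O(\delta))g(w-iv)$, we find
$$\frac L2\int_0^{2y}v\,g(w-iv)\,dv=\rho-yg(\bar w)+O(\delta r)=\rho+O(\delta R).$$
Therefore $iLW=\rho\,m'(w)+O(\delta\ell_0)$. Finally,
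$$d\phi=d\vartheta+d\arg\zeta=L\,dt+O(\delta L)|dw|+O(|d\zeta|/r).$$
Since $L|W|=O(\ell_0)$ and $|W|/r=O(\delta)$, we obtain $ie^{i\phi}W\,d\phi=\zeta m'(w)\,dt+\mathcal E$. Inserting this in (2.7) proves (2.5).

(iii) We have $\Phi\cdot m^*=-ie^{i\phi}g$ and $|g^*(w)|\le\ell_0\le|g(w)|$. So $|\Phi|\asymp|g(w)|$ and $|\Phi'|=O(L|g(w)|)$. Thus
$$|A|=O(|\Phi'|/|\Phi|^2)=O\big(L/(\ell_0+Lr)\big).$$
At $w=t$ we have $X_t=\ell_0T$ and $X_y=\ell_0n$, with unit normal $\nu=T\times n$. There $X_{tt}\cdot\nu=-X_{yy}\cdot\nu=O(\delta\ell_0)$ and $|X_{ty}\cdot\nu|=\ell_0(L+O(\delta))$, which gives the last claim. ∎

Suppose the hypotheses hold for every $t$. Then $\rho/y$ is smooth and nonzero for $0\le y\le1$, with value $g(t)$ at $y=0$. So $r$ and $\vartheta$ are smooth up to $y=0$, and we normalize $\vartheta(t)=\Theta(t)$. Since $r_y>0$, the pair $(t,r)$ is a coordinate system on the upper half of $S$.

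## 3. Proof of Theorem 1

Put $\beta''=(1+\beta')/2$. We use a constant $N\ge4$, chosen in Step 3 in terms of $\beta'$ alone. In this section the constants in $O(\cdot)$ are absolute. The symbol $o(1)$ denotes a quantity tending to $0$ with $\eta$, uniformly over all points and all data, for fixed $\Lambda,\beta,\beta',N$.

### Step 1. A parameter in which the data vary slowly

Put
$$L_1=N\log(R/\lambda),\qquad \ell_1=\lambda L_1,\qquad q=\ell_1/R .$$
By (1.1), $q=o(1)$ and $1/L_1=o(1)$. Solve $\sigma'(t)=\ell_1(\sigma(t))$. Since $0<\ell_1\le R$, the assumptions on $R$ make $\sigma$ a $C^1$ diffeomorphism from $\mathbb R$ onto $I$.

Regard functions of $s$ as functions of $t$ through $\sigma$, so that an argument $t$ or $u$ means evaluation at $\sigma(t)$ or $\sigma(u)$. Primes denote $t$-derivatives. Then
$$\gamma'=\ell_1\dot\gamma,\qquad\theta'=L_1,\qquad|(\dot\gamma)'|,\ |\mathbf e'|\le q,$$
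$$(\log\lambda)'=\dot\lambda L_1=o(1),\qquad(\log R)'=\dot Rq=o(1).$$
So each $f\in\{\lambda,R,L_1,\ell_1,q,\ell_1q\}$ has an $o(1)$-Lipschitz logarithm. For these $f$ and all real $u,t$,
$$|f(u)-f(t)|\le o(1)f(t)e^{|u-t|},\qquad |\dot\gamma(u)-\dot\gamma(t)|+|\mathbf e(u)-\mathbf e(t)|=O\big(q(t)e^{|u-t|}\big).\tag{3.1}$$

### Step 2. Holomorphic data

For $f$ of at most exponential growth, define the entire function
$$\mathcal Gf(w)=\pi^{-1/2}\int_{\mathbb R}e^{-(w-u)^2}f(u)\,du .$$
The operator $\mathcal G$ commutes with differentiation and reproduces affine functions. If $|f(u)|\le e^{2|u-t|}$, then $\mathcal Gf=O(1)$ on the disk $|w-t|\le2$.

Set $c=\mathcal G\gamma$ and $\Theta=\mathcal G\theta$. Write $q=q(t)$. On the disk $|w-t|\le2$, (3.1) gives
$$c'=(\mathcal G\ell_1)\big(\dot\gamma(t)+O(q)\big),\qquad\mathcal G\ell_1=(1+o(1))\ell_1(t),$$
$$\Theta'=(1+o(1))L_1(t),\qquad\mathcal G\mathbf e=\mathbf e(t)+O(q).$$
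Also $\Theta(t)=\theta(t)+o(1)L_1(t)$. Using principal square roots, define on $|y|\le2$
$$\ell=\sqrt{c'\cdot c'},\qquad T=c'/\ell,$$
$$m_1=\mathcal G\mathbf e-(\mathcal G\mathbf e\cdot T)T,\qquad m_2=m_1-iT\times m_1,\qquad m=m_2\sqrt{2/(m_2\cdot m_2^*)} .$$
Since $-i\dot\gamma\times\mathbf e=\mathbf e$, we have $m_2=2\mathbf e(t)+O(q)$, so $m$ is well defined. The identities (2.1) hold. On the disk,
$$\ell=(1+o(1))\ell_1(t),\qquad T=\dot\gamma(t)+O(q),\qquad m=\mathbf e(t)+O(q).$$
By Cauchy's estimates, (2.3) and (2.4) hold at every $t$, with $R=R(t)$, an absolute $B$, and $\delta=o(1)$.

We need one sharper bound on the real axis:
$$|T'(t)|\le(1+o(1))\,\ell_0/R(t).\tag{3.2}$$
Indeed, $\ell_0T'(t)$ is the component orthogonal to $T_0$ of
$$c''(t)=\mathcal G(\ell_1'\dot\gamma)(t)+\mathcal G\big(\ell_1(\dot\gamma)'\big)(t).$$
Because $\ell_1'=o(1)\ell_1$, the first term is a multiple of $T_0$ plus $o(1)q\ell_0$. The kernel is positive at real $t$, so the second term has norm at most $\mathcal G(\ell_1q)(t)=(1+o(1))q\ell_0$. This proves (3.2).

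### Step 3. The map $\Psi$

We work in the region $y\ge0$, $r<R(t)$, with coordinates $(t,r)$. By Lemma 6(i), at $y=4/N$ the value of $r$ is at least an absolute multiple of $\lambda(R/\lambda)^{2+o(1)}$, which exceeds $R$. So $y<4/N$ throughout the region.

Define $s(w)\in I$ by $\theta(s(w))=\vartheta(w)$. This is possible because $\theta'=L_1\ge1$, so $\theta$ is onto $\mathbb R$. By Lemma 6(i) and Step 2, $\vartheta(w)=\theta(t)+o(1)L_1(t)$. Therefore
$$s(w)=\sigma(t+o(1)),\qquad ds=\lambda(s)\,d\vartheta=\ell_0\,dt+o(1)\big(\ell_0|dt|+|dr|\big).\tag{3.3}$$

Let $s_0=\sigma(t_0)$ and $0\le r_0<\beta''R(s_0)$. For $|t-t_0|\le1$ we have $r_0<R(t)$. By (3.3), $s(t,r_0)$ is strictly increasing on this interval and takes the value $s_0$ there. It cannot take that value outside the interval. Hence exactly one $w$ in the region has $(s,r)=(s_0,r_0)$, and this $w$ is a $C^1$ function of $(s_0,r_0)$.

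Define $\Psi$ on $\mathcal T_{\beta''}$ by
$$\Psi\big(s(w),e^{i\phi}\rho(w)\big)=X_\phi(w).\tag{3.4}$$
On the real axis $X_\phi=c$ is independent of $\phi$. So $\Psi$ is well defined and continuous, and it is $C^1$ where $\zeta\ne0$.

We have $e^{i\phi}\rho=re^{i(\phi-\theta(s))}$. By (2.2), formula (3.4) remains true for $y<0$ if we set $s(\bar w)=s(w)$. Thus the minimal immersion $X_\phi$ parametrizes $\Psi(\mathcal H_\phi\cap\mathcal T_{\beta''})$.

Lemma 6(ii), (3.3) and Step 2 give $\Psi-M=O(\ell_1)$ and
$$d\Psi=\Big(T_0+\ell_0^{-1}\operatorname{Re}\big(\zeta m'(w)\big)\Big)ds+\operatorname{Re}(\mathbf e(s)\,d\zeta)+o(1)(|ds|+|d\zeta|).$$
Since $y<4/N$, we have $m'(w)=m'(t)+O(q/N)$. Differentiating $T\cdot m=0$ and using (3.2),
$$\big|T_0\cdot\operatorname{Re}(\zeta m'(t))\big|=\big|T'(t)\cdot\operatorname{Re}(\zeta m_0)\big|\le(\beta''+o(1))\ell_0 .$$
So $\partial_s\Psi\cdot\dot\gamma(s)\ge1-\beta''-O(1/N)-o(1)$. Put $b_0=(1-\beta'')/2$. Fix $N$ large and then take $\eta$ small. We obtain, with $C_0$ absolute,
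$$\partial_s\Psi\cdot\dot\gamma(s)\ge b_0,\qquad|\partial_s\Psi|\le C_0,\qquad D_\zeta\Psi=D_\zeta M+o(1).\tag{3.5}$$
The map $M$ satisfies the same bounds almost everywhere on $\mathcal T_{\beta''}$.

### Step 4. Injectivity

For $p=(s_0,\zeta_0)\in\mathcal T_{\beta'}$, let $Q_p$ be the ball of radius $\alpha R(s_0)$ about $p$. For small $\alpha=\alpha(\Lambda,\beta')$ it lies in $\mathcal T_{\beta''}$, and the frame of $\gamma$ varies by $O(\alpha)$ on it.

Use the basis $(\dot\gamma,e_1,e_2)(s_0)$ in the target. By (3.5), both $D\Psi$ and $DM$ lie almost everywhere on $Q_p$ within $O(\alpha)+o(1)$ of the set of matrices
$$\begin{pmatrix}J&0\\ v&\mathrm{Id}\end{pmatrix},\qquad b_0\le J\le C_0,\quad|v|\le C_0 .$$
This set is convex, and its members have uniformly bounded inverses. Fix $\alpha$ small and integrate along segments. It follows that $\Psi$ and $M$ are uniformly bi-Lipschitz on $Q_p$. With Step 3, this proves (a).

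By invariance of domain, $M(Q_p)$ contains a ball of radius $\alpha'R(s_0)$ about $M(p)$, where $\alpha'=\alpha'(\Lambda,\beta')>0$.

Suppose $\Psi(p)=\Psi(p')$ with $p,p'\in\mathcal T_{\beta'}$, labelled so that $R$ is at least as large at $p$ as at $p'$. Then $|M(p)-M(p')|=o(1)R(s_0)$, so $M(p')\in M(Q_p)$. Since $M$ is injective, $p'\in Q_p$, and therefore $p'=p$. Thus $\Psi$ is a homeomorphism of $\mathcal T_{\beta'}$ onto an open set, and each $\Psi(\mathcal H_\phi\cap\mathcal T_{\beta'})$ is a smooth embedded minimal surface.

### Step 5. The remaining assertions

By Step 4, $F=M^{-1}\circ\Psi$ is defined on $\mathcal T_{\beta'}$, and
$$|F(p)-p|=o(1)R(s)\qquad\text{for }p=(s,\zeta).\tag{3.6}$$
So $\Psi^{-1}$ of a compact subset of $U_\beta$ is a compact subset of $\mathcal T_{\beta'}$. Hence $D_\phi$ is properly embedded.

Write $F(p)=(\tilde s,\tilde\zeta)$. For $p'=(s,\zeta')$ near $p$, (3.5) and $\mathbf e(\tilde s)=\mathbf e(s)+o(1)$ give
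$$\Psi(p')=M\big(F(p)+p'-p\big)+o(1)|p'-p| .$$
As $M$ is bi-Lipschitz on $Q_p$, it follows that $F(p')-F(p)=p'-p+o(1)|p'-p|$.

Consider $|\tilde\zeta|-\beta R(\tilde s)$ along a ray $r\mapsto(s,r\omega)$ with $|\omega|=1$. By (3.6) and the last estimate, this function is negative for $r\le\beta R(s)/2$ and strictly increasing afterwards. So each ruling of $\mathcal H_\phi$ meets the open set $\Psi^{-1}(U_\beta)$ in an interval containing $r=0$. Hence $D_\phi$ is a disk, which proves (b).

Part (c) is Lemma 6(iii), because $\ell_0/L=(1+o(1))\lambda(s)$.

For (d), the construction involved three choices: the origin of $t$, the additive constant in $\theta$, and the initial normal frame. The first two do not affect $\Psi$, which equals $\operatorname{Re}c+\operatorname{Re}(\zeta V/\rho)$ off the axis. The third multiplies $\mathbf e$ and $m$ by the same unimodular constant, so it does not affect $\Psi\circ M^{-1}$. Every other step commutes with orientation-preserving similarities. This proves (d), and Theorem 1. ∎

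## 4. Consequences and sharpness

**Proof of Corollary 2.** Here $|\dot\lambda|\log(R/\lambda)\le\Lambda\delta\log(1/\delta)$. So Theorem 1 applies with $\varepsilon\to0$ as $\delta\to0$. Let $S_\delta=D_0$.

Off the axis, the tangent plane of $\mathcal H_0$ is spanned by $(0,\zeta)$ and $(\lambda,-i\zeta)$. By (a), the surfaces $S_\delta$ become dense in $U_\beta$, and their tangent planes converge, locally uniformly off $\gamma$, to those of the normal disks. The curvature bound (c) and interior estimates for minimal graphs make the convergence smooth.

A logarithmic spiral has a group of similarities $\mathsf S_a$ with $\mathsf S_a\gamma(s)=\gamma(as)$. They send $M(\mathcal H_\phi)$ to $M(\mathcal H_{\phi+\omega\log a})$ for a constant $\omega$. So some $\mathsf S_a$ with $a\ne1$ preserves $M(\mathcal H_0)$. By (d) it preserves $S_\delta$. The same argument gives screw-motion invariance for a helix with constant $R$, which is the case $\xi=0$ of [1]. ∎

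**Proof of Theorem 4.** Put
$$u_n=\tfrac1n+\min\{1,\operatorname{dist}(s,K)/R\},\qquad\lambda_n=\alpha^2u_n^2R,$$
with $\alpha>0$ small. Then $u_n\le2$ and $|\dot u_n|\le(1+\Lambda)/R$. Hence $\lambda_n\le4\alpha^2R$ and
$$|\dot\lambda_n|\log(R/\lambda_n)\le C_\Lambda\,\alpha\cdot(\alpha u_n)\log\frac1{\alpha u_n}\le C_\Lambda\,\alpha .$$
Fix $\alpha$ so that Theorem 1 applies for all $n$ with $\varepsilon=1$. Consider the resulting maps $\Psi_n$ and the disks of phase $0$.

If $s\in K$, then $\lambda_n(s)\to0$. By (a), $\Psi_n(s,0)\to\gamma(s)$, and by (c) the curvature at these points tends to infinity.

Conversely, suppose that $|A|\to\infty$ at points $\Psi_{n_i}(s_i,\zeta_i)\to x\in U_\beta$. By (3.6) we may assume $s_i\to s\in I$. By (c), $\lambda_{n_i}(s_i)+|\zeta_i|\to0$. Hence $s\in K$, and (a) gives $x=\gamma(s)$. ∎

**Proof of Proposition 3.** We apply Harnack's inequality to the separation between sheets, an idea of Colding and Minicozzi [2]. Take $\gamma$ vertical. For $E\gg H\ge1$, define $\lambda$ and $s$ as functions of $\theta$ by
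$$\frac{ds}{d\theta}=\lambda=\exp\big(-8E+H\sin(\pi\theta/E)\big),\qquad s(0)=0 .$$
Then $|\dot\lambda|\le\pi H/E$ and $|\dot\lambda|\log(1/\lambda)\le9\pi H$. Suppose $\Psi$ exists.

Parametrize part of $\mathcal H_0$ by $p(z)=(s(\theta),e^z)$, where $z=\log r-i\theta$ and $|z+4E|<3E$. On this disk $(|s|+\lambda)/r\to0$ uniformly as $E\to\infty$.

Write the horizontal part of $\Psi(p(z))-\Psi(0,0)$ as $e^{Z}$. By (a), for large $E$ a branch of $Z$ is $O(\varepsilon_*)$-close to $z$ in $C^1$. Also, the height of $\Psi(p(z))$ has differential $O(\varepsilon_*)r|dz|$. For small $\varepsilon_*$, the surface therefore contains a multivalued minimal graph of slope at most $1$, with height $u(Z)$ defined for $|Z+4E|<3E-1$.

Since $\Psi$ is injective, $v(Z)=u(Z-2\pi i)-u(Z)$ does not vanish on $|Z+4E|<2E$. Locally $v$ is a difference of two solutions of the minimal surface equation. So it solves a linear divergence-form equation with absolute ellipticity constants, and the conformal change to $Z$ preserves these constants. Moser's Harnack inequality [10] gives
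$$\sup|v|\le C_1\inf|v|\quad\text{on }|Z+4E|\le E,\qquad C_1\text{ absolute.}$$

Now $|v|=|\Psi(p)-\Psi(p')|$ for points $p=(s,\zeta)$ and $p'=(s',\zeta')$ whose $\theta$-values differ by $2\pi+O(\varepsilon_*)$. So $|s-s'|\asymp\lambda$. The two images have the same horizontal part, so (a) gives $(1-\varepsilon_*)|\zeta-\zeta'|\le C|s-s'|$. By (a) again, $|v|\asymp\lambda$ with constants depending only on $C$.

Comparing $\theta=E/2$ with $\theta=-E/2$ now bounds $e^{2H}$ in terms of $C$. Choose $H$ to violate this bound, put $C'=9\pi H$, and let $E\to\infty$. ∎

## 5. Proof of Theorem 5

In (2.5), the motion of the outer sheets depends on $m'(w)$ away from the real axis, and not on the curvature of the axis itself. We use this to make the axis slip sideways by much more than $d^2$ over a length $d$, while the outer sheets tilt only by $O(d)$. Put $\varepsilon_0=1/100$.

**Lemma 7.** *For every $J$ there are $\mu\in(0,\frac12)$, $B\ge1$ and holomorphic functions $f,k$ on $S$, with $f$ real, such that:*

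1. *$\int_{\mathbb R}f=1$ and $0<f(t)\le Be^{-|t|}$. At every $t+iy\in S$ we have $\operatorname{Re}f\ge f(t)/B$ and $|f|,|f'|,|k|,|k'|\le Bf(t)$.*
2. *$|k|\le\varepsilon_0\operatorname{Re}f$ for $1-\mu\le y\le1$.*
3. *The primitive $a(t)=\int_{-\infty}^tk$ satisfies $\big|\int_{\mathbb R}fa\,dt\big|\ge J$.*

*Proof.* Let $\nu=\pi/(2+2\mu)\in(1,2)$ and
$$f(w)=\frac{\nu}{\pi\cosh\nu w},\qquad k(w)=\frac\alpha\mu\, e^{-(w-i)^2/\mu^2},$$
with $\alpha>0$ to be chosen. Then
$$f(t+iy)=\frac\nu\pi\cdot\frac{\cosh\nu t\cos\nu y-i\sinh\nu t\sin\nu y}{\sinh^2\nu t+\cos^2\nu y}.$$
Since $\cos\nu y\ge\cos\nu>0$ on $S$, item 1 holds with $B$ depending on $\mu$ and $\alpha$.

Below, $c_0$ denotes positive absolute constants. For $1-\mu\le y\le1$ we have $\cos\nu y\asymp\mu$. Treating $|t|\le1$ and $|t|\ge1$ separately,
$$\operatorname{Re}f\ge\frac{c_0\,\mu\cosh\nu t}{\sinh^2\nu t+\mu^2}\ge\frac{c_0}\mu e^{-t^2/\mu^2}.$$
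In the same range $|k|\le e\alpha\mu^{-1}e^{-t^2/\mu^2}$. So item 2 holds for a small $\alpha$ independent of $\mu$.

The function $a$ extends to a bounded holomorphic function on $S$. By Cauchy's theorem,
$$\int_{\mathbb R}fa\,dt=\int_{\mathbb R}f(t+i)\,a(t+i)\,dt .$$
Here $a(t+i)=\alpha\int_{-\infty}^{t/\mu}e^{-u^2}du$ is real and increasing. The function $-\operatorname{Im}f(t+i)$ is odd, positive for $t>0$, and at least $c_0/t$ on $[\mu,1]$. Therefore
$$-\operatorname{Im}\int_{\mathbb R}fa\,dt\ge\int_\mu^1\frac{c_0}t\big(a(t+i)-a(-t+i)\big)dt\ge c_0\,\alpha\log\frac1\mu .$$
Taking $\mu$ small proves item 3. ∎

### Step 1. The data

For each $j\ge1$, apply Lemma 7 with $J=j+1$ to get $\mu_j,B_j,f_j,k_j,a_j$. Put $N_j=\int_{\mathbb R}|k_j|$ and $z_j=2^{-j}/10$. Choose $d_j>0$ with
$$d_j(1+N_j)\le2^{-j}\varepsilon_0,\qquad d_jN_j^2\le1 .$$
Below we impose finitely many further smallness conditions on $d_j$, each depending only on $B_j$ and $\mu_j$.

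Given $n$, take $0<\tau\le\min_{j\le n}d_j$, put $t_j=z_j/\tau$, and define
$$\ell(w)=\tau+\sum_{j\le n}d_jf_j(w-t_j),\qquad k(w)=\sum_{j\le n}d_jk_j(w-t_j).$$
For $t\in\mathbb R$, let $j=j(t)$ index a center $t_j$ nearest to $t$. The summands decay exponentially, and the distances between centers are proportional to $1/\tau$. So we may take $\tau$ so small that, for every $t$, the summands with index other than $j(t)$ contribute at most $\varepsilon_0\tau$ in total to each of $|\ell|,|\ell'|,|k|,|k'|$ on $t+i[-1,1]$. In particular $\ell_0=\ell(t)\le(2+B_j)d_j$.

Write $k=\kappa_1-i\kappa_2$ with $\kappa_1,\kappa_2$ real and holomorphic. Solve
$$E_1'=-\kappa_1T,\qquad E_2'=-\kappa_2T,\qquad T'=\kappa_1E_1+\kappa_2E_2$$
on $S$, starting from the standard basis $(E_1,E_2,T)$ at $w=0$. Put $m=E_1-iE_2$ and $c=\int_0^w\ell T$. The system is skew-symmetric, so (2.1) holds. Also
$$m'=-kT .$$
Since $\int_{\mathbb R}|k|\le\varepsilon_0$, on the real axis $T$ and $m$ stay within $\varepsilon_0$ of their initial values.

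Finally, for small $d_j$ we have $|\ell|<1$ on $S$, and we define $\Theta$ with principal branches by
$$\Theta(0)=0,\qquad\Theta'=u+\sqrt u,\qquad u=-\log\ell .$$

### Step 2. Embeddedness

In this step, implied constants over $t$ depend only on $B_j$, where $j=j(t)$. They do not depend on $d_j$, $n$ or $\tau$.

By item 1 of Lemma 7, on $t+i[-1,1]$ we have $\operatorname{Re}\ell\asymp\ell_0$ and $|\ell|,|\ell'|,|k|,|k'|=O(\ell_0)$. Gronwall's inequality bounds the frame there. So (2.3) holds with $R=1$ and a constant depending only on $B_j$.

Put $u_0=\log(1/\ell_0)$. Then $L=u_0+\sqrt{u_0}$, and $\Theta'-L=O(1)$ on the segment. So (2.4) holds with $\delta=O(1/u_0)$. Taking $d_j$ small makes $u_0$ as large as we wish. Hence Lemma 6 applies, and we can make every $O(\delta)$ below smaller than $\varepsilon_0$.

Since $\operatorname{Im}\Theta=Ly+O(1)$, Lemma 6(i) gives $r\asymp\ell_0e^{Ly}/L$ for $y\ge1/L$. Thus, for small $d_j$,
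$$r(t+i)\asymp e^{\sqrt{u_0}}/L\quad\text{exceeds }1,\qquad r\big(t+i(1-\mu_j)\big)=O\big(e^{-\mu_ju_0+\sqrt{u_0}}\big).$$
We claim that
$$r|k|\le\varepsilon_0\operatorname{Re}\ell\qquad\text{wherever }y\ge0\text{ and }r\le1.\tag{5.1}$$
For $y\le1-\mu_j$, we have $|k|=O(\operatorname{Re}\ell)$, and $r$ is as small as we wish when $d_j$ is small. For $y\ge1-\mu_j$, item 2 of Lemma 7 gives
$$|k|\le\varepsilon_0\big(d_j\operatorname{Re}f_j(w-t_j)+\tau\big)\le\varepsilon_0\operatorname{Re}\ell .$$
This proves (5.1).

Now put $s(w)=\operatorname{Re}\int_0^w\ell$. In the coordinates $(t,r)\in\mathbb R\times[0,1]$, Lemma 6(i) gives
$$ds=\operatorname{Re}(\ell\,dw)=(1+O(\delta))\operatorname{Re}\ell\;dt+O\Big(\frac{\ell_0}{\ell_0+Lr}\Big)dr .$$
In particular $\partial s/\partial t\ge\tau/2$ at fixed $r$. So $(s,r)$ is also a global coordinate system, with range $\mathbb R\times[0,1]$. Solving for $dt$ and using (5.1), we get
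$$\ell_0|dt|=O(|ds|+|dr|),\qquad|\zeta m'(w)\,dt|\le2\varepsilon_0|ds|+O(\delta)|dr| .$$

Define $\Psi$ on the cylinder $\mathbb R\times\{|\zeta|\le1\}$ by (3.4), using the present function $s$. Identify $(s,\zeta)$ with $(\operatorname{Re}\zeta,\operatorname{Im}\zeta,s)\in\mathbb R^3$. By (2.5) and the last two estimates,
$$\|D\Psi-\mathrm{Id}\|\le4\varepsilon_0+O(\delta)\le1/10\qquad(\zeta\ne0).$$
The cylinder is convex and $\Psi$ is continuous. Hence $|\Psi(p)-\Psi(p')|\ge\frac9{10}|p-p'|$ for all $p,p'$. Also $\Psi(0)=0$.

Let $\Omega=\{w\in S:|\rho(w)|\le1\}$. The map $w\mapsto(s,\operatorname{sgn}(y)|\rho|)$ is a homeomorphism from $\Omega$ onto $\mathbb R\times[-1,1]$, and $\rho(\bar w)=-\rho(w)$. Therefore $X_0=\Psi(s,\rho)$ is a proper embedding of $\Omega$, with $|X_0|\ge9/10$ on $\partial\Omega$.

Let $\Delta$ be the component of $\{w\in\Omega:|X_0(w)|<1/2\}$ containing $0$. It is relatively compact in the interior of $\Omega$. It is simply connected, by the maximum principle for the subharmonic function $|X_0|^2$. So $D_n=X_0(\Delta)$ is a minimal disk properly embedded in the ball of radius $1/2$. Since $s$ is arclength along the axis $c(\mathbb R)$, the disk contains the part of the axis with $|s|<1/2$.

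### Step 3. The blow-up set

Put $t_j^\pm=t_j\pm\tau^{-1/2}$. As $\tau\to0$ with $n$ fixed, exponential decay gives the following.

* $s(t_j^-)\to z_j+\sum_{j<i\le n}d_i$ and $s(t_j^+)-s(t_j^-)\to d_j$.
* For $j<n$, both $\sup\ell$ and $\int|k|$ over $[t_{j+1}^+,t_j^-]$ tend to $0$.
* The functions $\ell-d_jf_j(\cdot-t_j)$ and $k-d_jk_j(\cdot-t_j)$ have $L^1$ norms on $[t_j^-,t_j^+]$ tending to $0$.

Choose $\tau=\tau_n\le1/n$ so that all these errors are below $1/n$. Pass to a subsequence along which the $D_n$ have a blow-up set $K$ and, for every $j$,
$$c(t_j^-)\to p_j,\qquad c(t_j^+)\to q_j,\qquad T(t_j^-)\to v_j .$$
Then $|p_j-q_j|\le d_j$. Also $|p_j|,|q_j|\le z_j+\sum_{i\ge j}d_i$, which is less than $1/10$ and tends to $0$.

The arcs $c([t_{j+1}^+,t_j^-])$ converge to the straight segment $[q_{j+1},p_j]$. It has direction $v_j$ and length $z_j-z_{j+1}>0$. On these arcs $|A|\ge L/\ell_0\to\infty$ by Lemma 6(iii). So $K$ contains all of these segments, and hence also $0$.

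It remains to compute the slip between $p_j$ and $q_j$. Fix $j$, let $o(1)$ now refer to $n\to\infty$, and put $m^-=m(t_j^-)$. For $t\in[t_j^-,t_j^+]$, the identities $T\cdot m=0$ and $m'=-kT$ give
$$T(t)\cdot m^-=\int_{t_j^-}^tk(x)\,T(t)\cdot T(x)\,dx .$$
Here $|T(t)\cdot T(x)-1|\le d_jN_j+o(1)$. Therefore
$$\big|T(t)\cdot m^--d_ja_j(t-t_j)\big|\le d_j^2N_j^2+o(1).$$
Multiplying by $\ell$ and integrating over $[t_j^-,t_j^+]$,
$$\big|(c(t_j^+)-c(t_j^-))\cdot m^-\big|\ge d_j^2\Big|\int_{\mathbb R}f_ja_j\Big|-d_j^3N_j^2-o(1)\ge j\,d_j^2-o(1).$$
For a real vector $x$, the number $|x\cdot m^-|$ is the length of the component of $x$ orthogonal to $T(t_j^-)$. Letting $n\to\infty$, we obtain
$$\operatorname{dist}(q_j,\ p_j+\mathbb Rv_j)\ge j\,d_j^2 .\tag{5.2}$$

Suppose that near $0$ the set $K$ lies in a $C^{1,1}$ graph. For large $j$, this graph contains $q_j$ and the segment $[q_{j+1},p_j]$. Its tangent line at $p_j$ is therefore $p_j+\mathbb Rv_j$. Taylor's formula bounds the left side of (5.2) by $C|p_j-q_j|^2\le Cd_j^2$, with $C$ independent of $j$. This contradicts (5.2) for large $j$. ∎

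## References

1. C. Breiner and S. J. Kleene, *Logarithmically spiraling helicoids*, arXiv:1404.6996.
2. T. H. Colding and W. P. Minicozzi II, *Multivalued minimal graphs and properness of disks*, Int. Math. Res. Not. (2002), no. 21, 1111–1127.
3. D. Hoffman and B. White, *Sequences of embedded minimal disks whose curvatures blow up on a prescribed subset of a line*, Comm. Anal. Geom. 19 (2011), 487–502.
4. D. Hoffman and B. White, *Limiting behavior of sequences of properly embedded minimal disks*, arXiv:1706.06186.
5. S. J. Kleene, *A minimal lamination with Cantor set-like singularities*, Proc. Amer. Math. Soc. 140 (2012); arXiv:0910.0199.
6. S. J. Kleene, *Minimal laminations with prescribed convex curvature blowup*, arXiv:1410.3183.
7. R. López and M. Weber, *Explicit Björling surfaces with prescribed geometry*, arXiv:1608.05335.
8. W. H. Meeks III, *Regularity of the singular set in the Colding–Minicozzi lamination theorem*, Duke Math. J. 123 (2004), 329–334; and *The limit lamination metric for the Colding–Minicozzi minimal lamination*, Illinois J. Math. 49 (2005), 645–658.
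9. W. H. Meeks III and M. Weber, *Bending the helicoid*, Math. Ann. 339 (2007); arXiv:math/0511387.
10. J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.
11. B. White, *Curvatures of embedded minimal disks blow up on subsets of $C^1$ curves*, arXiv:1103.5551.
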